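# The cost of sensitivity computation in high-dimensional hyperbolic chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space-split sensitivity (S3) algorithm and its successors differentiate the long-time averages of a chaotic simulation by sampling, and so take about $\varepsilon^{-2}$ timesteps to reach an error $\varepsilon$. Methods that converge faster have been confined to low dimension. We consider analytic, uniformly hyperbolic attractors in $\mathbb R^d$ whose unstable dimension, size, and analyticity, hyperbolicity and mixing constants are bounded independently of $d$. We give a deterministic, derivative-free algorithm that computes the sensitivity with $\exp\big(O(\sqrt{\log d\,\log(1/\varepsilon)})\big)$ calls to the solver. For $\log(1/\varepsilon)\le d\le1/\varepsilon$, we prove that this is optimal up to the constant in the exponent, even among randomized algorithms with tangent and adjoint solvers. If the solver is smoothing, as for viscous flows, the number of calls is $\varepsilon^{-o(1)}$ uniformly in the mesh size. The algorithm cuts an ensemble into pieces along the unstable directions and merges the pieces by matching moments in the stable directions.

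## I. Nomenclature

| Symbol | Meaning |
|---|---|
| $d,\ d_u,\ d_s$ | phase space, unstable and stable dimensions |
| $F_s,\ J$ | solver map with parameter $s$; objective function |
| $\langle J\rangle(s)$ | stationary average of $J$ |
| $\varepsilon,\ L$ | error tolerance; $L=\log(1/\varepsilon)$ |
| $\Lambda,\ M,\ \lambda$ | attractor at $s=0$, and the constants that describe it |
| $\kappa_i,\ \chi_i,\ I$ | charts, partition of unity, number of charts |
| $\omega,\ U_\omega,\ \rho_\omega$ | an itinerary, its strand, and the density on the strand |
| $n,\ m,\ p$ | time horizon, memory length, moment order |
| $\Pi,\ N$ | a projection; number of monomials of degree below $p$ on its range |

## II. Introduction

Gradient-based design of an unsteady flow requires the derivatives of long-time averages with respect to parameters. In a chaotic flow, tangent and adjoint solutions grow exponentially and do not supply these derivatives. Ruelle [2] showed that the derivatives nevertheless exist on uniformly hyperbolic attractors. Evaluating his formula over an ensemble [3] suffers from exponentially growing variance, while shadowing methods [4] capture only part of it.

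Chandramoorthy and Wang [1] introduced S3, which turns Ruelle's formula into an ergodic average when $d_u=1$. Their later version [5] removes an assumption on the smoothness of the stable–unstable splitting and is proved to converge. Arbitrary $d_u$ is treated by Śliwiak and Wang [6] and by Ni's fast response algorithms [7, 8]. These methods scale well with $d$, but their errors decay at the Monte Carlo rate.

A second line of work is deterministic. Discretized transfer operators [9–11] can converge rapidly, but they use a basis on the whole phase space, whose size is exponential in $d$. Pollicott and Vytnova [12] compute the response of analytic systems from periodic orbits. The truncation bounds for such expansions have the form $\exp(-ck^{1+1/d})$ for $e^{O(k)}$ orbits (see [13, 14] for the underlying operator estimates), so their advantage fades as $d$ grows.

We show that one need not choose between fast convergence and mild dependence on $d$. For every $\delta>0$, our algorithm costs at most $d^{O(1/\delta)}\varepsilon^{-\delta}$. A lower bound shows that the resulting trade-off between dimension and accuracy is the right one. To our knowledge, neither bound was known. In exchange, we assume analyticity, whereas [5–8] need only a few derivatives.

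Several ingredients are borrowed. Densities on unstable disks are the standard pairs of Dolgopyat [15]. Integrals over such disks are central to the work of Gouëzel and Liverani [16]. Orbits with mixed boundary conditions appear in Rugh [13]. Repeated pruning by moment matching is due to Litterer and Lyons [17], who used it for diffusions. The last step of our lower bound is a standard argument about matrix–vector queries [18]. The new elements are a dimension-free estimate that justifies pruning in a chaotic system, and an attractor that shows the resulting cost to be necessary.

Section III states the results and Section IV collects the tools. The algorithm is derived in Section V and listed in Section VI. Section VII presents the example that proves the lower bound.

## III. Problem Setup

The simulation is $u_{k+1}=F_s(u_k)$ in $\mathbb R^d$, with $d\ge3$ and reference parameter $s=0$. The map need not be invertible. Norms are Euclidean or Hermitian unless stated otherwise.

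Fix a smooth function $\psi:\mathbb R\to[0,1]$ with $\psi=1$ on $(-\infty,1/4]$, $\psi=0$ on $[1,\infty)$, and $|\psi^{(k)}|\le B^k(k!)^2$ for some $B\ge1$. The usual cutoff built from $e^{-1/t}$ has these properties. Let $\rho_*$ be the probability density on $\mathbb R^{d_u}$ proportional to $\psi(|x|^2)$.

Fix $M\ge2$ and $\lambda\in(0,1)$. We assume that a compact set $\Lambda=F_0(\Lambda)$, contained in the ball of radius $M$, satisfies the following.

**(A1) Analyticity.** $F$ and $J$ extend holomorphically, with norm at most $M$, to complex $(u,s)$ with $\operatorname{dist}(u,\Lambda)<1/M$ and $|s|<1/M$.

**(A2) Hyperbolicity.** On $\Lambda$ there is a splitting $E^{\rm u}\oplus E^{\rm s}$ with $\dim E^{\rm u}=d_u$, $DF_0E^{\rm u}=E^{\rm u}$ and $DF_0E^{\rm s}\subset E^{\rm s}$. The map $DF_0^k$ expands $E^{\rm u}$ by at least $\lambda^{-k}/M$, and has norm at most $M\lambda^k$ on $E^{\rm s}$. The projection $\pi(c)$ onto $E^{\rm u}(c)$ along $E^{\rm s}(c)$ satisfies $\|\pi\|\le M$ and $\|\pi(c)-\pi(c')\|\le M|c-c'|^{1/M}$.

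**(A3) Attraction and size.** If $u$ is real and $\operatorname{dist}(u,\Lambda)\le M^{-3}$, then $\operatorname{dist}(F_0^ku,\Lambda)\le M\lambda^k\operatorname{dist}(u,\Lambda)$. For $r\le1$, the set $\Lambda$ is covered by $Mr^{-M}$ balls of radius $r$.

**(A4) Mixing.** For real $|s|\le M^{-3}$ there is a number $\langle J\rangle(s)$ such that
$$\Big|\int\rho_*(x)\,J\big(F_s^n(c+rTx)\big)\,dx-\langle J\rangle(s)\Big|\le Mr^{-M}\lambda^n$$
for all $n$, all $c\in\Lambda$, all $0<r\le M^{-3}$, and all linear isometries $T:\mathbb R^{d_u}\to E^{\rm u}(c)$.

Every mixing Axiom A attractor of an analytic family of diffeomorphisms, with an analytic objective, satisfies these conditions for some $M$ and $\lambda$. In that case $\langle J\rangle$ is the SRB average. Conditions (A2) and (A3) are standard [19]. For (A4), sliding the disk along stable manifolds gives a Hölder density on an unstable manifold, to which the Ruelle–Perron–Frobenius theorem applies [20]. Structural stability makes the constants uniform in $s$. We use (A1)–(A4) as hypotheses in order to track the dependence on $d$.

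One further condition is optional.

**(A5) Smoothing.** For some $\sigma>0$, there are known orthogonal projections $\Pi_k$ of rank $k\le d$ with $|F_s(u)-\Pi_kF_s(u)|\le M\exp(-k^\sigma/M)$ at all real points of the domain in (A1).

For the periodic two-dimensional Navier–Stokes equations with analytic forcing, Gevrey regularity [21] gives an estimate of this form with $\sigma=1/2$.

A *call* is one evaluation of $F$ or $J$ at a real point. Arithmetic is exact and includes $\exp$. The algorithm is given the density $\rho_*$ and the finite atlas of Lemma 1 below. The atlas is built from boundedly many points of $\Lambda$ and their stable and unstable subspaces. It does not depend on $\varepsilon$, and we do not count the cost of obtaining it.

Throughout, $C$ denotes constants that depend only on $d_u$, $M$, $\lambda$, the order $q$ of the derivative sought, and $\sigma$ when (A5) is used. **They never depend on $d$.**

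**Theorem 1.** *Assume (A1)–(A4). Then $\langle J\rangle$ is smooth near $0$. Let $q\ge1$ and $L\ge3$, and let $p\le L$ be a positive integer. The deterministic algorithm of Section VI returns $\langle J\rangle^{(q)}(0)$ within $\varepsilon$, using at most*
$$W=\big(L\,\varepsilon^{-1/p}\,(d+1)^{p-1}\big)^C\tag{1}$$
*calls and $d^2W$ arithmetic operations. For $p=\lceil\sqrt{L/\log d}\,\rceil$,*
$$W\le\exp\Big(C\sqrt{L\,\min\{L,\log d\}}\Big).\tag{2}$$
*If (A5) also holds, one may take $W=\exp\big(C\sqrt{L\log L}\big)$, whatever the value of $d$.*

**Theorem 2.** *There are absolute constants $M,\lambda,c,L_0$ with the following property. Let $d\ge L\ge L_0$. Suppose that a randomized algorithm returns $\langle J\rangle'(0)$ within $\varepsilon$, with probability at least $2/3$, for every system satisfying (A1)–(A4) with $d_u=1$. Then in the worst case it makes at least*
$$\exp\Big(c\sqrt{L\,\min\{L,\log d\}}\Big)$$
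*calls. This holds even if $F_0$, $J$ and the atlas are known, and each call returns $F$, $\partial_sF$ and their Jacobians in $u$.*

## IV. Mathematical background

### A. Charts

Write $z=(x,y)\in\mathbb C^{d_u}\times\mathbb C^{d_s}$, with norm $\max(|x|,|y|)$. Let $Q(t)$ be the closed ball of radius $t$ and $Q_{\mathbb R}(t)$ its real part. Let $S$ be the real box $\{|x|\le1,\ |y|\le2\}$.

The next lemma replaces $F_s$ by a fixed iterate $F_s^\nu$ with $\lambda^\nu\le1/2$. This leaves $\langle J\rangle$ unchanged and multiplies the cost by $\nu$. In Sections IV–VI, $F_s$ denotes that iterate.

**Lemma 1.** *There are charts $\kappa_i(x,y)=c_i+r(T_ix+T_i'y)$, $1\le i\le I$, a set of admissible pairs $(i,j)$, and $s_0>0$, with the properties below. Here $c_i\in\Lambda$, the maps $T_i,T_i'$ are isometries onto $E^{\rm u}(c_i),E^{\rm s}(c_i)$, and $\nu,I,1/r,1/s_0\le C$. These data depend only on $F_0$, $\Lambda$, $M$ and $\lambda$.*

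*(a) For real $|s|\le s_0$, $F_s\kappa_i(S)\subset\bigcup_j\kappa_jQ_{\mathbb R}(1/3)$. The pair $(i,j)$ is admissible whenever $F_s\kappa_i(S)$ meets $\kappa_jQ_{\mathbb R}(1)$.*

*(b) For admissible $(i,j)$,*
$$\kappa_j^{-1}F_s\kappa_i(z)=\big(A_{ij}(x-a_{ij}(z)),\ b_{ij}(z)\big),$$
*where $A_{ij}$ is a constant real matrix with $\|A_{ij}^{-1}\|\le1/4$. The maps $a_{ij},b_{ij}$ are holomorphic in $(z,s)$ near $Q(3)\times\{|s|\le s_0\}$. On that set they have norm at most $2$, and their $z$-derivatives have norm at most $1/8$.*

*(c) For real $|s|\le s_0$ and $u\in\kappa_i(S)$, the function $J\circ F_s^\ell$ is holomorphic and bounded by $M$ on the complex ball of radius $C^{-\ell-1}$ about $u$.*

The proof is in Appendix A.

### B. Cutoffs

Let $\psi_j(u)$ be $\psi$ evaluated at the sum of the squares of the coordinates of $\kappa_j^{-1}u$. Put
$$\chi_j=\psi_j\prod_{i<j}(1-\psi_i).$$
Then $\chi_j$ is supported in $\kappa_jQ_{\mathbb R}(1)$, and $\sum_j\chi_j=1$ on $\bigcup_j\kappa_jQ_{\mathbb R}(1/3)$. The cutoffs are the only non-analytic objects that we use. The following estimate, proved in Appendix B, controls them.

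**Lemma 2.** *Let $f_0,\dots,f_{n'}$, with $n'\ge1$, be holomorphic in a disc of radius $\varrho$ about $t_0\in\mathbb R$. Suppose that $|f_0|\le A$, and that $f_1,\dots,f_{n'}$ are real on the real axis and bounded by $A'\ge1$. Let each $\phi_i$ be $\psi$ or $1-\psi$. Then, for $k\ge1$,*
$$\Big|\frac{d^k}{dt^k}\Big(f_0\prod_{i=1}^{n'}\phi_i(f_i)\Big)(t_0)\Big|\le eA\,k!\,\Big(\frac{4A'Bn'k}{\varrho}\Big)^k.$$

### C. Orbits with a prescribed itinerary

An *itinerary* of length $k$ is a sequence $(i_0,\dots,i_k)$ whose consecutive pairs are admissible. An *initial graph* is a holomorphic map $g:\{|x|<4\}\to\mathbb C^{d_s}$ with $|g|\le3$ and $\|Dg\|\le1/2$ on $|x|\le3$.

We fix the unstable coordinate of an orbit at its end, and require its beginning to lie on the graph:
$$x_k=x,\qquad y_0=g(x_0),\qquad x_l=A_l^{-1}x_{l+1}+a_l(z_l),\qquad y_{l+1}=b_l(z_l)\quad(0\le l<k).\tag{3}$$
The subscript $l$ on $A,a,b$ stands for the pair $(i_l,i_{l+1})$. We write $u_l=\kappa_{i_l}z_l$.

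**Lemma 3.** *For $k\ge1$ and $|x|<4$, system (3) has a unique solution whose unknown components have norm at most $3$. Fixed-point iteration converges to it with ratio $1/2$. The solution is holomorphic in $x$, in $s$, and in any holomorphic parameter of $g$. It satisfies*
$$|y_l|\le2\ \ (l\ge1),\qquad\|\partial x_0/\partial x\|\le1,\qquad\|\partial y_k/\partial x\|\le1/16.$$
*For real data, $(u_l)$ is a real orbit of $F_s$, and $x\mapsto x_0$ is injective with nonzero Jacobian determinant.*

*Proof.* By Lemma 1(b), the right-hand sides of (3) preserve the stated bounds and form a contraction of ratio $1/2$ in the maximum norm. The iterates are holomorphic in the parameters, and real for real data, so their limit is too. The right-hand sides are $1/4$-Lipschitz in $x$, so the solution is $1/2$-Lipschitz in $x$. The last bound follows from $y_k=b_{k-1}(z_{k-1})$. Finally, (3) says that $u_{l+1}=F_su_l$. Forward iteration from $(x_0,g(x_0))$ therefore gives a smooth left inverse of $x\mapsto x_0$. ∎

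On a connected set of real parameters, the determinant has constant sign. Its absolute value thus extends holomorphically, with modulus at most $1$.

**Lemma 4.** *Let $s$ be real, and let $g$ be a real initial graph with $|g|\le2$ on the real unit ball. Let $\rho$ and $\varphi$ be continuous, with $\rho=0$ outside that ball. Then*
$$\int\rho(x)\,\varphi\big(F_s^k\kappa_{i_0}(x,g(x))\big)\,dx=\sum_{i_1,\dots,i_k}\int_{|x|\le1}\rho(x_0)\Big|\det\frac{\partial x_0}{\partial x}\Big|\prod_{l=1}^k\chi_{i_l}(u_l)\,\varphi(u_k)\,dx,\tag{4}$$
*where the sum is over itineraries starting at $i_0$.*

*Proof.* By Lemma 1(a), we may insert $\sum_j\chi_j=1$ at each of the times $1,\dots,k$. Where a resulting integrand is nonzero, the index sequence is an itinerary and the orbit solves (3) with $|x_k|\le1$. Change variables from $x_0$ to $x_k$, using Lemma 3. ∎

### D. Ensemble averages

Take $i_0=1$, $g=0$ and $\rho=\rho_*$. For an itinerary $\omega$ of length $k$, define
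$$g_\omega(x)=y_k,\qquad U_\omega(x)=u_k,\qquad\rho_\omega(x)=\rho_*(x_0)\Big|\det\frac{\partial x_0}{\partial x}\Big|\prod_{l=1}^k\chi_{i_l}(u_l).$$
For $k=0$ we set $x_0=x$ and $y_0=0$. We call $U_\omega$ a *strand*. Each $g_\omega$ is again an initial graph, and $\rho_\omega$ vanishes for $|x|\ge1$.

The density $\rho_\omega$ has the form required by Lemma 2. It is a holomorphic function of $(x,s)$, bounded by $C$, times at most $1+Ik$ cutoffs of holomorphic functions bounded by $C$.

The contribution of a strand to the objective $\ell$ steps later is
$$\Phi_\ell(\omega)=\int\rho_\omega(x)\,J\big(F_s^\ell U_\omega(x)\big)\,dx.$$
Lemma 4 with one step, uniqueness in Lemma 3, and the chain rule give
$$\Phi_\ell(\omega)=\sum_j\Phi_{\ell-1}(\omega j),\tag{5}$$
where $\omega j$ ranges over the one-letter extensions of $\omega$. Let $E_n(s)$ be $\Phi_n$ of the itinerary $(1)$ of length zero. By (A4),
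$$|E_n(s)-\langle J\rangle(s)|\le C2^{-n}.\tag{6}$$

**Lemma 5.** *The function $\langle J\rangle$ is smooth on $|s|\le s_0/2$, and its derivatives up to order $q+1$ are bounded by $C$.*

*Proof.* By (5), $E_n$ is a sum of at most $I^n$ terms $\Phi_0(\omega)$. Lemma 2 in the variable $s$ gives $|E_n^{(k)}|\le C_kI^nn^k$. Apply the interpolation inequality
$$\|f^{(j)}\|_\infty\le C_k\big(\|f\|_\infty+\|f\|_\infty^{1-j/k}\|f^{(k)}\|_\infty^{j/k}\big)$$
to $f=E_{n+1}-E_n$. For $j\le q+1$, choose $k$ so large that $2^{-(1-j/k)}I^{j/k}<1$. By (6), the resulting bounds are summable in $n$. ∎

## V. Derivation of the algorithm

By (6) and Lemma 5, it suffices to evaluate $E_n$ accurately for $n=O(L)$ and take a finite difference. Direct use of (5) produces up to $I^n$ strands, which is a power of $1/\varepsilon$. We shall show that most strands can be discarded if the others are reweighted. In this section $s$ is fixed and real, $n\ge3$, $1\le p\le n$ and $m\ge3$.

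Place two itineraries of the same length $k\ge m$ in the same *class* if their last $m+1$ letters agree. Their strands are then close.

**Lemma 6.** *If $\omega$ and $\omega_*$ are in the same class, then $|g_\omega-g_{\omega_*}|\le2^{-m}$ on $|x|<4$.*

*Proof.* Number the last $m+1$ states from $0$ to $m$. Let $\delta z_l$ be the differences between the two solutions of (3), and put $\Theta=\max_l2^l|\delta z_l|$. We have $\delta x_m=0$ and $|\delta y_0|\le4$. For $l<m$, the equations give
$$2^l|\delta x_l|\le\Theta/8+\Theta/8,\qquad2^{l+1}|\delta y_{l+1}|\le\Theta/4.$$
Hence $\Theta\le4$ and $|\delta y_m|\le2^{-m}$. ∎

It is natural to expand $J\circ F_s^\ell$ about a reference strand. Pointwise this fails, because the derivative of order $p$ can be as large as $C^{\ell p}$. After integration along the strand, however, the exponential factor no longer depends on $p$.

**Proposition 7.** *Let $\omega$ and $\omega_*$ have length $k<n$ and belong to the same class. Put $\ell=n-k$. Let $\mathcal T_x$ be the Taylor polynomial of degree $p-1$ of $J\circ F_s^\ell$ at $U_{\omega_*}(x)$. Then*
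$$\Big|\Phi_\ell(\omega)-\int\rho_\omega(x)\,\mathcal T_x\big(U_\omega(x)\big)\,dx\Big|\le CI^\ell\big(Cnp\,2^{-m}\big)^p.\tag{7}$$

*Proof.* Put $g_t=g_{\omega_*}+t(g_\omega-g_{\omega_*})$. Lemma 6 and Cauchy's estimate show that $g_t$ is an initial graph for all complex $|t|\le2^m/4$. For $t\in[0,1]$ it is real and bounded by $2$. On that interval, define
$$G(t)=\int\rho_\omega(x)\,J\big(F_s^\ell\kappa_{i_k}(x,g_t(x))\big)\,dx.$$
Then $G(1)=\Phi_\ell(\omega)$. Since the chart is affine, the integral in (7) equals $\sum_{j<p}G^{(j)}(0)/j!$. It remains to bound $G^{(p)}$.

Apply (4) to $G(t)$. This gives at most $I^\ell$ integrals over the unit ball, each taken with respect to the *final* unstable coordinate. With that coordinate fixed, Lemma 3 shows that the whole orbit is holomorphic and bounded in $|t|<2^m/4$. Its initial coordinate satisfies $|x_0(t)|\le3$, so the holomorphic functions that make up $\rho_\omega$ may be evaluated there.

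Each integrand is therefore a holomorphic function of $t$, bounded by $C$, times at most $1+In$ cutoffs of holomorphic functions bounded by $C$. Lemma 2, with $\varrho=2^m/8$, gives
$$|G^{(p)}(t)|/p!\le CI^\ell(Cnp\,2^{-m})^p\qquad(0\le t\le1).$$
Taylor's theorem completes the proof. ∎

The polynomial $\mathcal T_x$ is common to the whole class. Thus the future effect of a strand is nearly a linear function of its moments. We now reduce these moments to a finite list of numbers.

Let $\Pi$ be an orthogonal projection of rank $d'$. Unless (A5) is used, it is the identity. Using orthonormal coordinates on its range, define
$$w_{\omega,\alpha}(x)=\rho_\omega(x)\big(\Pi U_\omega(x)\big)^\alpha,\qquad|\alpha|<p.$$
There are $N\le(d'+1)^{p-1}$ multi-indices $\alpha$. Let $\eta$ bound $|U_\omega(x)-\Pi U_\omega(x)|$ for real $|x|\le1$ and all itineraries of positive length.

**Lemma 8.** *Let $P\ge\max(n,d_u+1)$ be an integer. There is a uniform grid $X$ on $[-2,2]^{d_u}$, with $|X|\le CP^{3d_u}$, that has the following property. Let $w$ be $w_{\omega,\alpha}$ or $\rho_\omega J(U_\omega)$, where $\omega$ has length at most $n$. Then $w$ differs from its trigonometric interpolant on $X$ by at most $C^n2^{-P}$. At each grid point, all these functions for a given $\omega$ can be computed within $C^n2^{-P}$ using $CnP$ calls.*

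The proof is in Appendix C. Let the *moment vector* $v(\omega)\in\mathbb R^{1+N|X|}$ consist of the number $1$, followed by the computed grid values of all the $w_{\omega,\alpha}$.

**Proposition 9.** *For each class of length $k<n$ there is a linear functional $\mathcal L$ such that every $\omega$ in the class satisfies*
$$|\Phi_{n-k}(\omega)-\mathcal Lv(\omega)|\le\delta_k:=CI^{n-k}(Cnp\,2^{-m})^p+e^{Cn^2}\big(N|X|2^{-P}+\eta\big).\tag{8}$$

*Proof.* Fix $\omega_*$ in the class. By Lemma 1(c) and Cauchy's estimate, $\mathcal T_x$ and its gradient are bounded by $e^{Cn^2}$ on a complex ball of radius $C\ge1$ that contains all the strands. Replacing $U_\omega$ by $\Pi U_\omega$ in (7) therefore costs at most $e^{Cn^2}\eta$.

Write $\mathcal T_x(\Pi u)=\sum_\alpha\beta_\alpha(x)(\Pi u)^\alpha$. Each monomial involves at most $p$ variables. Set the other variables to zero and apply Cauchy's estimate on the polydisc of radius $p^{-1/2}$. This gives $|\beta_\alpha|\le e^{Cn^2}$.

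Finally, in $\sum_\alpha\int_{|x|\le1}\beta_\alpha w_{\omega,\alpha}\,dx$, replace each $w_{\omega,\alpha}$ by the interpolant of its computed grid values. The result is linear in $v(\omega)$. The cardinal functions of trigonometric interpolation are bounded by $1$, so Lemma 8 bounds the additional error by $e^{Cn^2}N|X|2^{-P}$. ∎

The functional $\mathcal L$ never has to be computed. Any reweighting of a class that preserves the weighted sum of its moment vectors also preserves its future contribution, up to the error in (8).

## VI. The strand recombination algorithm

Let $C_*$ be a sufficiently large constant.

**1. Parameters**

- 1.1 Choose a difference step $\tau$ and a horizon $n\ge L$, as specified in the proof below.
- 1.2 Take $\Pi$ to be the identity. Under (A5), take instead $\Pi=\Pi_{d'}$, with $d'\le d$ the smallest rank that guarantees $\eta\le e^{-C_*n^2}$.
- 1.3 Set $m=\lceil C_*(n/p+\log n)\rceil$ and $P=\lceil C_*(n^2+\log N)\rceil$, and form the grid $X$.

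**2. Splitting and recombination.** For each $s\in\{0,\tau,\dots,q\tau\}$, start from the itinerary $(1)$ with weight $1$. For $k=1,\dots,n$, do the following.

- 2.1 Replace each stored itinerary by all its one-letter extensions. Each extension inherits the weight $c_\omega$ of its parent.
- 2.2 If $m\le k<n$, compute $v(\omega)$ for each stored $\omega$ by iterating (3), and perform step 2.3 in every class.
- 2.3 While the class has more than $1+N|X|$ members, find a nontrivial relation $\sum_\omega t_\omega v(\omega)=0$ by Gaussian elimination. Subtract from $(c_\omega)$ the largest multiple of $(t_\omega)$ that leaves all weights nonnegative. Delete the members whose weight is zero.

**3. Averaging**

- 3.1 For each remaining itinerary, approximate $\Phi_0(\omega)$ by the trapezoidal rule on $X$.
- 3.2 Let $\widehat E(s)$ be the sum of these values, with weights $c_\omega$.

**Output:** $\tau^{-q}\sum_{j=0}^q(-1)^{q-j}\binom qj\widehat E(j\tau)$.

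The first entry of every $v(\omega)$ is $1$. The relation in step 2.3 therefore has coefficients of both signs, and each pass deletes a member. Step 2 does not involve $J$, so one run serves any number of objective functions.

*Proof of Theorem 1.* We first bound the error. Splitting multiplies the total weight by at most $I$, and recombination preserves it. The total weight at time $k$ is thus at most $I^k$.

Consider the sum $\sum_\omega c_\omega\Phi_{n-k}(\omega)$, which equals $E_n(s)$ at $k=0$. By (5), splitting leaves it unchanged. Recombination preserves $\sum c_\omega v(\omega)$ in each class, so by (8) it changes the sum by at most $2I^k\delta_k$. The trapezoidal rule integrates the trigonometric interpolant exactly, so step 3 adds an error of at most $I^nC^n2^{-P}$. Altogether,
$$|\widehat E(s)-E_n(s)|\le CnI^n\Big[(Cnp\,2^{-m})^p+e^{Cn^2}\big(N|X|2^{-P}+\eta\big)\Big].$$

For large $C_*$, step 1.3 gives $(Cnp\,2^{-m})^p\le2^{-C_*n}$. Since $|X|\le C2^{P/2}$, steps 1.2 and 1.3 make the second term in the bracket at most $Ce^{-n^2}$. With (6), we obtain
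$$|\widehat E(s)-\langle J\rangle(s)|\le C2^{-n}.$$
By Lemma 5, the error of the output is at most $C\tau+C\tau^{-q}2^{-n}$. This is below $\varepsilon$ for $\tau=\varepsilon/C$ and $n=\lceil CL\rceil$, with suitable constants.

Next we count the work. There are at most $I^{m+1}$ classes, so at most $I^{m+2}(1+N|X|)$ itineraries are stored at any time. Each needs $CnP|X|$ calls, at each of $n$ times. Since $I^m\le(ne^{n/p})^C$, the number of calls is at most $(ne^{n/p}N)^C$. This gives (1). Each change of chart takes $O(d^2)$ operations, and elimination is polynomial in the number of stored itineraries and the length of $v$. The bound on arithmetic follows.

For $p=\lceil\sqrt{L/\log d}\,\rceil$, both $L/p$ and $(p-1)\log(d+1)$ are at most $2\sqrt{L\min\{L,\log d\}}$. Also $\log L\le\sqrt L$. This proves (2).

Finally, assume (A5). Every strand of positive length lies in the image of the original map, so step 1.2 gives $d'\le(Cn^2)^{1/\sigma}$. Bound (1) then holds with $d'$ in place of $d$. Taking $p=\lceil\sqrt{L/\log L}\,\rceil$ gives the last claim. ∎

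## VII. Example: an attractor that attains the bound

We now prove Theorem 2. The example records the recent history of a doubling map in many stable coordinates. It does so in such a way that polynomials of low degree can distinguish all histories of length $m$.

Fix integers $h,p\ge1$ and put $m=hp$. The state is $(z,y,\zeta)$. Here $z\in\mathbb C$ is near the unit circle, $\hat z=z/|z|$, and $\zeta\in\mathbb R$. The vector $y$ has blocks $y_1,\dots,y_m$, with $y_l\in\mathbb C^{2^{\min(l,h)}}$ indexed from zero. With the convention $y_{0,0}=1$, define
$$\begin{aligned}
z'&=\hat z^2|z|^{1/2},\\
y'_{l+1,\,j+2^l\epsilon}&=\tfrac14\,\hat z^{\,\epsilon}\,y_{l,j}&&(0\le l<h,\ \ \epsilon\in\{0,1\}),\\
y'_{l+1}&=\tfrac14\,y_l&&(h\le l<m),\\
\zeta'&=\tfrac12\zeta+s\,\gamma(y)^*H\gamma(y).
\end{aligned}\tag{9}$$
Here $\gamma(y)=y_h\otimes y_{2h}\otimes\cdots\otimes y_{ph}$ has $N_0=2^m$ entries, and $H$ is a Hermitian matrix. The objective is $J=\zeta$. The real dimension is at most $3+2m2^h$. Any remaining coordinates of $\mathbb R^d$ are mapped to zero.

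At $s=0$, induction on $l$ shows that the attractor consists of the points
$$z=z_0,\qquad y_{l,j}=4^{-l}z_{-l}^{\,j},\qquad\zeta=0,\tag{10}$$
where $|z_{-l}|=1$ and $z_{-l-1}^2=z_{-l}$. Under the physical measure $\mu$, the point $z_{-m}$ is uniform on the circle. Appendix D shows that, for $\|H\|\le1$, conditions (A1)–(A4) hold with $d_u=1$ and absolute constants. It also shows that
$$\langle J\rangle(s)=2s\int\gamma^*H\gamma\,d\mu.\tag{11}$$

On the attractor, the entry of $\gamma$ with index $(j_1,\dots,j_p)$ equals $\beta z_{-m}^{\,j}$, where
$$\beta=2^{-hp(p+1)},\qquad j=\sum_{k=1}^pj_k2^{(p-k)h}.$$
The exponents $j$ run through $0,\dots,N_0-1$ without repetition. The entries of $\gamma$ are therefore orthogonal, and
$$\langle J\rangle'(0)=2\beta^2\operatorname{tr}H.\tag{12}$$

*Proof of Theorem 2.* The map $F_0$, the objective and the atlas do not depend on $H$. At any real point, the value and gradient of $\gamma^*H\gamma$ are determined by $H\gamma$. Thus each call reveals at most one matrix–vector product with $H$.

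Take $H=\mathcal G/(10N_0)$, where $\mathcal G$ is drawn from the Gaussian unitary ensemble with entries of variance one. Since $\mathbb E\|\mathcal G\|_F^2=N_0^2$, we have $\|H\|\le1$ with probability at least $0.99$.

Suppose the algorithm makes at most $N_0/2$ calls, and condition on its internal randomness. By supplying additional products, we may assume that it queries exactly $N_0/2$ orthonormal vectors, chosen adaptively. In an orthonormal basis beginning with the first query, the first column of $\mathcal G$ is independent of the complementary block, and that block is again a Gaussian unitary matrix. By induction, given all the answers, the compression of $\mathcal G$ to the unqueried subspace is a Gaussian unitary matrix of size $N_0/2$.

Hence $\operatorname{tr}\mathcal G$ is conditionally normal with variance $N_0/2$. The quantity (12) then has conditional standard deviation at least $\beta^2/(8\sqrt{N_0})$. If
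$$\varepsilon\le\beta^2/(16\sqrt{N_0}),\tag{13}$$
any estimate is within $\varepsilon$ of (12) with probability at most $1/\sqrt{2\pi}<0.4$. The assumed guarantee would give a probability of at least $0.99\cdot2/3$, which is a contradiction. So (13) forces more than $2^{m-1}$ calls.

It remains to choose
$$h=\big\lfloor\tfrac19\min\{L,\log d\}\big\rfloor,\qquad p=\big\lfloor\sqrt{L/(9h)}\big\rfloor.$$
For large $L_0$, both are positive. The right side of (13) equals
$$2^{-2hp(p+1)-hp/2-4}\ \ge\ 2^{-9hp^2}\ \ge\ e^{-L},$$
so (13) holds. Since $L\le d$, we have $m\le\sqrt{d\log d}$ and $2^h\le d^{1/9}$. The example therefore fits in $\mathbb R^d$. Finally,
$$m\ge\sqrt{hL}/6\ge\sqrt{L\min\{L,\log d\}}/26,$$
which proves the theorem. ∎

## VIII. Conclusion

For analytic hyperbolic attractors with bounded constants and $d\ge\log(1/\varepsilon)$, the logarithm of the number of solver calls needed for a sensitivity is of order $\sqrt{L\min\{L,\log d\}}$. A power-law cost, such as that of S3, is therefore necessary only when $d$ is at least a power of $1/\varepsilon$. For smoothing solvers, the number of calls grows more slowly than every power of $1/\varepsilon$, independently of the mesh. Derivatives of every fixed order obey the same upper bounds.

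These results are asymptotic, and we report no numerical experiments. The constants in our proof are large and grow with $d_u$ and $M$. The strands are resolved to $O(L^2+\log N)$ digits, and the atlas is taken as given. At engineering tolerances, or with many unstable directions, the sampling algorithms [5–8] may well remain faster. We do not claim that the bound under (A5) is optimal.

## Appendix

### A. Proof of Lemma 1

Here $F_s$ denotes the original map. Choose $\nu$ with $72M^2\lambda^\nu\le1$. By Cauchy's estimate, $F_s^\nu$ is holomorphic on a complex $1/C$-neighborhood of $\Lambda\times\{0\}$, with first and second derivatives bounded by $C$.

Let $r$ be small, and choose centers $c_i$ that are $r/(24M)$-dense in $\Lambda$. By (A3), their number is bounded in terms of $r$ and $M$. By (A2),
$$|\kappa_j^{-1}u|\le2M|u-c_j|/r.$$
Choose $s_0\le r$ so small that changing $s$ from $0$ to any $|s|\le s_0$ changes each $\kappa_j^{-1}F_s^\nu\kappa_i$ by at most $1/20$ on $Q(3)$. Declare $(i,j)$ admissible if $F_0^\nu\kappa_i(S)$ meets $\kappa_jQ_{\mathbb R}(9/8)$.

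(a) Points of $\kappa_i(S)$ are within $3r$ of $\Lambda$. By (A3), their images under $F_0^\nu$ are within $r/(24M)$ of $\Lambda$, and hence lie in some $\kappa_jQ_{\mathbb R}(1/6)$. Allowing $1/20$ for the change in $s$ gives both claims.

(b) For an admissible pair, $|F_0^\nu c_i-c_j|\le Cr$, so $\|\pi(F_0^\nu c_i)-\pi(c_j)\|\le Cr^{1/M}$. On $Q(3)$, the derivative of $\kappa_j^{-1}F_s^\nu\kappa_i$ differs by $O(r)$ from its value at $z=0$, $s=0$. Let $A_{ij}$ be the $xx$ block at that point.

By (A2), $A_{ij}$ expands by at least $72-Cr^{1/M}$. The off-diagonal blocks have norm at most $Cr^{1/M}$, and the $yy$ block has norm at most $1/72+Cr^{1/M}$. For a suitable $r=1/C$, this gives the bounds on $A_{ij}^{-1}$, $Da_{ij}$ and $Db_{ij}$.

Admissibility provides a point of $S$ where, at $s=0$, $|a_{ij}|\le1+9/32$ and $|b_{ij}|\le9/8$. Every point of $Q(3)$ is within distance $5$ of it. Adding $5/8+1/20$ leaves both bounds below $2$.

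(c) By (a), real orbits of $F_s^\nu$ stay in $\bigcup_i\kappa_i(S)$. On a complex $1/C$-neighborhood of that set, $F_s^\nu$ is $C$-Lipschitz. Induction on $\ell$ gives the claim. ∎

### B. Proof of Lemma 2

The derivative is unchanged if each $\phi_i$ is replaced by its Taylor polynomial of degree $k$ at $f_i(t_0)$. Put $\varrho'=\varrho/(4A'Bn'k)$. For $|t-t_0|\le\varrho'$, the Schwarz lemma gives
$$|f_i(t)-f_i(t_0)|\le1/(2Bn'k).$$
Each Taylor polynomial is then bounded by
$$1+\sum_{l=1}^kB^l\,l!\,(2Bn'k)^{-l}\le1+1/n'.$$
The modified product is holomorphic and bounded by $eA$ on this disc. Cauchy's estimate gives the result. ∎

### C. Proof of Lemma 8

Extend $w$ by zero outside the unit ball, and regard it as a smooth periodic function on $[-2,2]^{d_u}$. Its holomorphic factor is bounded by $C^n$. Lemma 2, applied in each coordinate with $\varrho=1$, gives
$$|\partial_i^Pw|\le C^n(C_1nP^2)^P$$
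for a constant $C_1$. Integrating by parts, we bound the Fourier coefficient at $\xi\in\mathbb Z^{d_u}\setminus\{0\}$ by $C^n(C_1nP^2/|\xi|_\infty)^P$.

Take $K=\lceil4C_1nP^2\rceil$, and use $2K+1$ grid points in each direction. The interpolation error is at most twice the sum of the moduli of the coefficients with $|\xi|_\infty>K$. Hence it is at most $C^nK^{d_u}4^{-P}$, which is bounded by $C^n2^{-P}$ after enlarging $C$.

At a grid point of the unit ball, iterate (3) $2P$ times, starting from zero. This uses $CnP$ calls at real points and gives the orbit within $C2^{-2P}$. Repeat at the $d_u$ points obtained by shifting one coordinate by $2^{-P}$. The second derivatives of $x_0$ are bounded by Cauchy's estimate, so finite differences give $\partial x_0/\partial x$ within $C2^{-P}$. The value of $w$ is a $C^n$-Lipschitz function of the orbit and this matrix. At all other grid points, $w=0$. ∎

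### D. The assumptions for the example

In this subsection, all constants are absolute.

*(A1).* On $\Lambda$, $|y_l|\le(\sqrt2/4)^l$. Complexify the real and imaginary parts of all coordinates. Within distance $1/4$ of $\Lambda$, the holomorphic extensions of $y_l$ and $\bar y_l$ have norm below $1$. The extension of $\gamma^*H\gamma$ is therefore bounded by $\|H\|\le1$. The functions $\hat z$ and $|z|^{1/2}$ also have bounded extensions. Each coordinate of $y$ feeds at most two coordinates of $y'$, so the remaining terms of (9) are bounded.

*(A2).* Let $\theta=\arg z$. The tangent to the curve (10), normalized by $d\theta=1$, is
$$t(c)=\big(iz,\ (ij2^{-l}y_{l,j})_{l,j},\ 0\big).$$
Since $j<2^l$, this is a linear function of $c$ with operator norm at most $1$. Also $1\le|t(c)|\le2$ and $DF_0\,t(c)=2\,t(F_0c)$. Take $E^{\rm u}=\mathbb Rt$ and $E^{\rm s}=\ker d\theta$. The map $DF_0$ has norm at most $1/2$ on $E^{\rm s}$. The projection $\pi(c)v=d\theta(v)\,t(c)$ is bounded and Lipschitz in $c$.

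*(A3).* A point $u$ near $\Lambda$ is within $C\operatorname{dist}(u,\Lambda)$ of a point of $\Lambda$ with the same angle. Near $\Lambda$, the map $F_0$ contracts the fibers of constant angle by $3/4$. This proves attraction. By (10), two histories whose values of $z_{-k}$ differ by at most $4^{-k}$ give points within $C2^{-k}$ of each other. This proves the covering bound.

*(A4) and (11).* On a flat unstable disk of radius $r$, the angle has a density whose derivative is $O(r^{-2})$. After $k$ doublings, that density is within $Cr^{-2}2^{-k}$ of the uniform density. At time $\lfloor n/2\rfloor$, compare the orbit with an orbit on $\Lambda$ that has the same angle and a uniformly chosen history. The dynamics of $(z,y)$ does not depend on $s$ and contracts fibers. Moreover, $f=\gamma^*H\gamma$ is Lipschitz near $\Lambda$, by Cauchy's estimate. Therefore the ensemble mean of $f$ at time $n$ is within $Cr^{-2}(3/4)^{n/2}$ of $\int f\,d\mu$.

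Writing $f_k$ for the value of $f$ at time $k$, we have
$$\zeta_n=2^{-n}\zeta_0+s\sum_{j=0}^{n-1}2^{-j}f_{n-1-j}.$$
This keeps the orbit near $\Lambda$ for small $s$. Averaging it gives (A4), with $\lambda=0.9$ and the limit (11). ∎

## References

1. N. Chandramoorthy and Q. Wang, "Sensitivity computation of statistically stationary quantities in turbulent flows," arXiv:1905.09362, 2019.
2. D. Ruelle, "Differentiation of SRB states," *Comm. Math. Phys.* 187, 1997; correction, 234, 2003.
3. D. Lea, M. Allen and T. Haine, "Sensitivity analysis of the climate of a chaotic system," *Tellus A* 52, 2000.
4. A. Ni and Q. Wang, "Sensitivity analysis on chaotic dynamical systems by non-intrusive least squares shadowing (NILSS)," *J. Comput. Phys.* 347, 2017.
5. N. Chandramoorthy and Q. Wang, "Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds," arXiv:2103.08816.
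6. A. Śliwiak and Q. Wang, "Space-split algorithm for sensitivity analysis of discrete chaotic systems with unstable manifolds of arbitrary dimension," arXiv:2109.13313.
7. A. Ni, "Fast differentiation of hyperbolic chaos," arXiv:2009.00595.
8. A. Ni, "Fast adjoint algorithm for linear responses of hyperbolic chaos," *SIAM J. Appl. Dyn. Syst.* 22, 2023.
9. W. Bahsoun, S. Galatolo, I. Nisoli and X. Niu, "A rigorous computational approach to linear response," *Nonlinearity* 31, 2018.
10. C. Wormell, "Spectral Galerkin methods for transfer operators in uniformly expanding dynamics," *Numer. Math.* 142, 2019.
11. H. Crimmins and G. Froyland, "Fourier approximation of the statistical properties of Anosov maps on tori," *Nonlinearity* 33, 2020.
12. M. Pollicott and P. Vytnova, "Linear response and periodic points," *Nonlinearity* 29, 2016.
13. H. H. Rugh, "The correlation spectrum for hyperbolic analytic maps," *Nonlinearity* 5, 1992.
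14. M. Jézéquel, "Distribution of Ruelle resonances for real-analytic Anosov diffeomorphisms," arXiv:2212.09881.
15. D. Dolgopyat, "On differentiability of SRB states for partially hyperbolic systems," *Invent. Math.* 155, 2004.
16. S. Gouëzel and C. Liverani, "Banach spaces adapted to Anosov systems," *Ergodic Theory Dynam. Systems* 26, 2006.
17. C. Litterer and T. Lyons, "High order recombination and an application to cubature on Wiener space," *Ann. Appl. Probab.* 22, 2012.
18. M. Braverman, E. Hazan, M. Simchowitz and B. Woodworth, "The gradient complexity of linear regression," *Conference on Learning Theory*, 2020.
19. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
20. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470, Springer, 1975.
21. C. Foias and R. Temam, "Gevrey class regularity for the solutions of the Navier–Stokes equations," *J. Funct. Anal.* 87, 1989.
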